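# Nonexistence of Shock-Free Solutions to the Four-Rarefaction Riemann Problem for Waves of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** A basic question on the two-dimensional Riemann problem for gas dynamics is to decide for which data four planar rarefaction waves can interact without a shock. Continuous solutions are known for strong bi-symmetric waves when the adiabatic exponent satisfies $\gamma>1+\sqrt2$. In this paper, we treat the whole complementary range $1<\gamma\le 1+\sqrt2$, for waves of every strength. We prove that the bi-symmetric problem never has a Lipschitz self-similar solution, even if a vacuum is allowed. The other four-rarefaction configuration never has one with positive density, and has none at all when the ratio of the extreme sound speeds exceeds $\sqrt2-1$. No assumption is made on the sonic set or on the symmetry of the solution. The proof combines a barrier at the sonic boundary with an invariant region for the directions of the expansive waves.

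## 1. Introduction

This paper studies the Riemann problem for the two-dimensional isentropic Euler equations when the data are constant in each quadrant and adjacent states are joined by planar rarefaction waves. There are two such configurations [13, 16]. In Configuration A the density is monotone in both coordinate directions. Configuration B is bi-symmetric. No discontinuity arrives from infinity in either case, and the wave patterns conjectured by Zhang-Zheng [16] were free of shocks.

Glimm et al. [5] gave numerical evidence, supported by a characteristic analysis, that a transonic shock can nevertheless form. Pieces of the flow were constructed by Li-Zheng [10] and M. Li-Zheng [12], and model equations were studied in [6, 15]. In the opposite direction, Li-Zheng [11] constructed global continuous solutions for Configuration B, with a vacuum, when $\gamma>1+\sqrt2$ and the waves are strong enough. These works leave open which data admit a shock-free solution. In particular, they do not decide whether strong waves can avoid a shock in a physical gas.

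In this paper, we show that for $1<\gamma\le1+\sqrt2$:

(i) Configuration B has no Lipschitz self-similar solution, whatever the strength of the waves;

(ii) Configuration A has no such solution with positive density, whatever the strengths, and none with a vacuum if $c_{\min}>(\sqrt2-1)c_{\max}$, where $c_{\min}$ and $c_{\max}$ are the extreme initial sound speeds.

Thus the range in (i) is exactly complementary to that of [11]. Throughout, *shock-free* means Lipschitz. We do not construct the shock, and we do not exclude continuous solutions with unbounded gradient.

Our starting point is the analysis of Bae-Chen-Feldman [1] near a sonic circle, where the potential obeys, to leading order,
$$(2x-a\psi_x)\psi_{xx}+b\psi_{yy}-\psi_x=0 .$$
They showed by barriers that a sign condition forces a definite growth away from the degenerate line, and that the quadratic term decides which growth occurs. Their sign corresponds to a density that falls behind the circle. We use the same mechanism with the opposite sign. If $w=-\psi_x>0$ depends only on $x$, then $x=Cw^2-aw$, which is incompatible with $w(0)=0$. This is Lighthill's rule [7] that a compressive front must be a shock. We turn it into a barrier for the density that needs no knowledge of the sonic curve; compare [3] for the geometry of such curves. The parabolic scale $y\sim\sqrt x$ of [1] is used again in Lemma 3.2.

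The barrier controls only the sonic points of lowest density. The main difficulty is that the flow might leave a subsonic region, become supersonic again, and emit compressive waves on the way. We overcome it by proving that one arc of flow directions is never reached by an expansive wave, whatever other waves are present.

Several ingredients are due to others. The minimum principle for the density is known from Elling-Liu [4] and Serre [14]. The transport equation (2.7) is a form of the characteristic decomposition of [8, 9]. Invariant squares for the characteristic angles of two purely expansive waves were introduced in [10]. The curves of Section 2.3 appear in [11, 16].

The paper is arranged as follows. Section 2 formulates the problem and determines the solution outside a convex region. Section 3 treats the sonic boundary. Section 4 confines the expansive waves. The main theorem is stated and proved in Section 5.

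## 2. The Riemann Problem and the Exterior Configuration

### 2.1. Four-Rarefaction Riemann Problem

For the pressure law $\rho^\gamma/\gamma$, set
$$\kappa=\frac{\gamma-1}2,\qquad m=1+\frac1\kappa,\qquad c=\rho^\kappa,\qquad r=\frac c\kappa,\qquad h=\frac{c^2}{2\kappa}.$$
We assume $1<\gamma\le1+\sqrt2$. In the self-similar variable $z=(\xi,\eta)$, with velocity $u$ and $V=u-z$, the Euler equations read
$$V\cdot Dr+c\operatorname{div}u=0,\qquad (V\cdot D)u+c\,Dr=0. \tag{2.1}$$

**Problem 1.** *Find a self-similar solution whose initial value in the $i$-th quadrant is a constant state $(r_i,U_i)$, $r_i>0$, where adjacent states are joined by one nontrivial planar rarefaction wave.*

Up to Galilean changes and symmetries of the square, such data have
$$U_1=(a,b),\quad U_2=(0,b),\quad U_3=(0,0),\quad U_4=(a,0),\qquad a,b>0,$$
and one of the following holds:

- **Configuration A:** $r_4=r_3+a$, $\ r_2=r_3+b$, $\ r_1=r_3+a+b$.
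- **Configuration B:** $a=b$, $\ r_2=r_4$, $\ r_1=r_3=r_2+a$.

Let $R_{ij}$ be the fan between states $(i)$ and $(j)$, and let $n$ be its unit normal pointing to the denser state. In the fan, $V\cdot n=-c$ and $Du=n\otimes n/(1+\kappa)$. Its edge on the denser side is the *head*, and the other edge is the *tail*.

**Definition 2.1.** A *shock-free solution* of Problem 1 is a Lipschitz map $(r,u):\mathbb R^2\to[0,\infty)\times\mathbb R^2$ that satisfies (2.1) a.e. in $\{r>0\}$ and, outside a bounded set, consists of the four states and the four fans.

The last condition is the usual one; it reflects finite propagation speed and the uniqueness of planar rarefaction waves [2]. From now on we fix a shock-free solution and write $E=\{r=0\}$ for its vacuum set.

**Lemma 2.1.** *Reset $u=z$ on $E$. Then $u$ remains Lipschitz, and $\varphi:=-h-\frac12|V|^2$ satisfies $D\varphi=V$ and $E=\{\varphi=0\}$. The flow $\Theta_\sigma$ of $V$ multiplies mass by $\exp(-2\sigma)$.*

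*Proof.* The first equation in (2.1) says $\operatorname{div}(\rho V)=-2\rho$. Hence $\Theta_\sigma$ preserves $\{r>0\}$ and scales mass as stated. The set of points whose backward orbit stays in a given disc is mapped into itself by $\Theta_{-1}$, which increases mass, so it has zero mass. Thus almost every orbit in the gas comes from the far field.

The vorticity $\varpi$ vanishes there and solves $\operatorname{div}(\varpi V)+\varpi=0$ in the gas. Hence $\varpi=0$, and (2.1) gives $D\varphi=V$ in the gas.

By continuity, $d\varphi/d\sigma=|V|^2=-2\varphi$ along orbits in the compact invariant set $\partial\{r>0\}$. As $\varphi$ stays bounded backward along these orbits, $\varphi=0$ and $V=0$ there. The assertions follow. ∎

With the symmetric matrix $H=Du$, we now have
$$Dh=-HV,\qquad c^2\operatorname{tr}H=V\cdot HV, \tag{2.2}$$
$$c^2-|V|^2=(\gamma+1)h+2\varphi=-\tfrac{\gamma+1}2\big(|V|^2+\tfrac2m\varphi\big). \tag{2.3}$$
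A point of the gas is *subsonic*, *sonic*, or *supersonic* according as (2.3) is positive, zero, or negative. The *level* of a point is its value of $\varphi$. Note that $\varphi\to-\infty$ at infinity, and that $c$ is bounded below on $\{\varphi\le t\}$ for each $t<0$. The function $f=\sqrt{-2\varphi}$ is $1$-Lipschitz, and a point is supersonic exactly when $|Df|>m^{-1/2}$.

### 2.2. Characteristics

Let $\mathcal S$ be the open set of supersonic points. In $\mathcal S$, write
$$\mathbf e=-\frac V{|V|}=(\cos\vartheta,\sin\vartheta),\qquad Y=\sqrt{|V|^2-c^2},\qquad \tan\frac\chi2=\frac Yc,\qquad \theta_\pm=\vartheta\pm\frac\chi2,$$
with $\chi\in(0,\pi)$. Let $n_\pm$ be the unit vectors with angles $\theta_\pm$, and let $\tau_\pm=n_\pm^\perp$ be their counterclockwise rotations. The *characteristics* $C_\pm$ are the orbits in $\mathcal S$ of the locally Lipschitz fields
$$X_\pm=V+cn_\pm=\pm Y\tau_\pm .$$
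The second equation in (2.2), and then the first, give
$$H=\lambda_+n_+\otimes n_++\lambda_-n_-\otimes n_-,\qquad Dr=\lambda_+n_++\lambda_-n_- .$$
Moreover,
$$|\lambda_\pm|\sin\chi=|H\tau_\mp|\le C. \tag{2.4}$$
We call the wave of the family $\pm$ *expansive* where $\lambda_\pm>0$. Put
$$K=\kappa+\cos\chi,\qquad \chi_S=\arccos(-\kappa)\in(\tfrac\pi2,\tfrac{3\pi}4].$$
Then $K>0$ exactly when $\chi<\chi_S$. The bounds on $\chi_S$ are equivalent to our assumption on $\gamma$.

**Lemma 2.2.** *Along almost every characteristic,*
$$X_\pm\varphi=Y^2,\qquad X_\pm r=-c(1-\cos\chi)\lambda_\mp,\qquad X_\pm u=n_\mp X_\pm r, \tag{2.5}$$
$$X_\pm\theta_\pm=\pm K\lambda_\mp\sin\chi,\qquad X_\pm\chi=\big((K+1+\kappa)\lambda_\mp-1\big)\sin\chi, \tag{2.6}$$
$$X_\pm\lambda_\pm=\lambda_\pm\big(1-(1+\kappa)\lambda_\pm-K(1+2\cos\chi)\lambda_\mp\big). \tag{2.7}$$
*In particular, $\lambda_\pm$ stays positive, zero, or negative along almost every $C_\pm$.*

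*Proof.* We have $X_\pm\cdot n_\pm=0$ and $X_\pm\cdot n_\mp=-c(1-\cos\chi)$, which gives (2.5). Differentiating $V\cdot n_\pm=-c$ gives
$$\pm Y D\theta_\pm=\big(1-(1+\kappa)\lambda_\pm\big)n_\pm-K\lambda_\mp n_\mp, \tag{2.8}$$
and hence (2.6).

The fields $A_\pm=\lambda_\pm n_\pm$ are combinations of the rows of $Du$ with locally Lipschitz coefficients, so their curls are locally bounded. Since $Dr$ and the rows of $Du$ are curl-free,
$$(n_+-n_-)\operatorname{curl}A_++\tau_+\,D\theta_+\wedge A_++\tau_-\,D\theta_-\wedge A_-=0 .$$
By (2.8), both wedge products equal $-K\lambda_+\lambda_-\sin\chi/Y$. Therefore
$$\operatorname{div}(\lambda_+\tau_+)=-\operatorname{curl}A_+=-K(1+\cos\chi)\lambda_+\lambda_-/Y .$$
As $\operatorname{div}\tau_+=-n_+\cdot D\theta_+$, this is (2.7) in distributions for the upper sign. The other sign follows by reflection. The flows of $X_\pm$ are locally bi-Lipschitz, so these identities hold along almost every orbit. ∎

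Inequalities for continuous quantities that hold on almost every characteristic extend to all of them by continuous dependence. We use this without further comment.

### 2.3. The Exterior Configuration

The rays of a fan parallel to its head are characteristics. They belong to the family $+$ in $R_{41}$ and to the family $-$ in $R_{12}$. In Configuration A, $R_{34}$ is of family $+$ and $R_{23}$ is of family $-$; in Configuration B these two are interchanged.

Along a characteristic that crosses a fan from head to tail, Lemma 2.2 gives
$$\frac{d\chi}{d\log c}=-\frac K\kappa\cot\frac\chi2 .$$
Thus, if $\chi$ starts in $(0,\chi_S)$, it increases and stays below $\chi_S$.

The heads of $R_{41}$ and $R_{12}$ meet at $(a+c_1,b+c_1)$, with $\chi=\pi/2$. Continue the head of $R_{41}$ from this point as a $C_+$ curve $\Gamma$. It crosses $R_{12}$, enters state (2) with $\theta_+\in(\pi/2,\chi_S)$, and proceeds along a tangent to the sonic circle $|z-U_2|=c_2$.

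- In Configuration B, it ends at the point of tangency, with $\theta_+<3\pi/4$. We write $(r_0,U_0)$ for state (2) and let $\omega$ be the unit vector of angle $3\pi/4$.
- In Configuration A, it first meets the head of $R_{23}$, with $\chi=\theta_+-\pi/2$. It crosses this fan and ends tangentially on the sonic circle of state (3), with $\theta_+<\pi/2+\chi_S\le5\pi/4$. We write $(r_0,U_0)$ for state (3) and let $\omega$ have angle $5\pi/4$.

In Configuration A, construct a second curve in the same way from the head of $R_{12}$. In Configuration B, reflect $\Gamma$ in the two diagonals of the square with vertices $U_i$. In both cases, join the endpoints by arcs of the sonic circles. One of these arcs contains $U_0+c_0\omega$ in its relative interior.

The normal of the resulting closed curve turns monotonically through $2\pi$, so the curve bounds a compact convex set $\Omega$. The rays of the fans start on $\partial\Omega$ and point outward, and different fans do not overlap. Together with the four states, they define a Lipschitz solution $(\bar r,\bar u)$ outside $\Omega$. Put $\ell_0=-\frac{\gamma+1}2h_0$. The following properties hold.

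(a) The exterior flow is supersonic except on the sonic arcs, and $\bar V\cdot n=-\bar c$ on $\partial\Omega$, where $n$ is the outer normal.

(b) $\bar\varphi\le\ell_0$, with equality only on the sonic arcs. Indeed, $\bar\varphi$ has no critical point and increases along the characteristic parts of $\partial\Omega$.

(c) There is $\chi_1<\chi_S$ such that $\chi\le\chi_1$ wherever a ray reaches $\partial\Omega$.

**Lemma 2.3.** *Every shock-free solution equals $(\bar r,\bar u)$ outside $\Omega$.*

*Proof.* The difference $W=(W_0,W')=(r-\bar r,u-\bar u)$ has bounded support. Since both solutions are Lipschitz, the field $\mathcal F=\frac12|W|^2\bar V+\bar cW_0W'$ satisfies $|\operatorname{div}\mathcal F|\le C|W|^2$.

Fix $t<\ell_0$. By (a) and (b), $\mathcal F\cdot n\le0$ on $\partial\Omega$, and $\mathcal F\cdot\bar V\ge c_t|W|^2$ in $\{\bar\varphi<t\}$ for some $c_t>0$. Integrating $\operatorname{div}\big((t-\bar\varphi)_+^N\mathcal F\big)$ over the exterior gives
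$$0\le\int\big(C(t-\bar\varphi)-Nc_t\big)(t-\bar\varphi)_+^{N-1}|W|^2 .$$
For large $N$, this forces $W=0$ in $\{\bar\varphi<t\}$. Now let $t\uparrow\ell_0$. ∎

## 3. Behavior of Solutions near the Sonic Boundary

### 3.1. A Barrier at the Highest Sonic Level

**Proposition 3.1.** *Suppose $E=\emptyset$, and let $\ell=\max\{\varphi(z):|V|\ge c\}$. Then the flow is uniform in some disc whose boundary is the sonic circle of that uniform state and lies in $\{\varphi=\ell\}$.*

*Proof.* We divide the proof into three steps.

Step 1. In the subsonic set, $\varphi$ is smooth by elliptic regularity. Let $d=\operatorname{tr}H=-V\cdot Dh/c^2$. From (2.2),
$$\Delta h=-V\cdot Dd-|H|^2+d,\qquad V\cdot Dd=\frac{|Dh|^2-V\cdot D^2h\,V}{c^2}-d+2\kappa d^2 .$$
Put $L=|V|/c$ and $\mathcal Lw=\Delta w-c^{-2}V\cdot D^2w\,V+2c^{-2}V\cdot Dw$. Then $\mathcal L$ is elliptic, and
$$\mathcal Lh=-Q,\qquad Q=\frac{|Dh|^2}{c^2}+2\kappa d^2+|H|^2,\qquad \mathcal L\varphi=3L^2-2. \tag{3.1}$$

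Step 2. Let $\ell$ be attained at $z_0$. Since $D\varphi(z_0)\ne0$, the point $z_0$ lies on the boundary of a component $G$ of the bounded subsonic set $\{\varphi>\ell\}$. Hence $z_0$ is sonic, and $h(z_0)=h_*:=-2\ell/(\gamma+1)$. By (2.3), $h\ge h_*$ on $\partial G$.

By (3.1) and the strong minimum principle, either $h\equiv h_*$ or $h>h_*$ in $G$. In the first case $H=0$ by (3.1), and $G$ is the required disc.

Step 3. Suppose that $h>h_*$ in $G$. Let $s=\varphi-\ell$ and $F(s)=\mu s^{3/4}$. Fix a small $s_0>0$, and then $\mu\in(0,1]$ so that $h-h_*\ge F(s_0)$ on $G\cap\{s=s_0\}$.

Assume that $h-h_*-F(s)$ has a negative minimum in $G\cap\{s<s_0\}$. At the minimum point, $\mathcal LF(s)+Q\le0$, and (2.3) gives
$$0<c^2-|V|^2<2s+(\gamma+1)F .$$
Thus $L$ is close to $1$ if $s_0$ is small. At this point also $HV=-Dh=-F'V$, so that $Q\ge F'^2(1+L^2+2\kappa L^4)$. Finally,
$$\mathcal LF(s)=F'(3L^2-2)+F''L^2(c^2-|V|^2),\qquad F''=-\frac{F'}{4s},\qquad F=\frac43sF' .$$
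Combining these relations,
$$\mathcal LF(s)+Q\ge F'\Big(\frac52L^2-2\Big)+F'^2\Big(1+L^2+2\kappa L^4-\frac{\gamma+1}3L^2\Big).$$
At $L=1$, the two brackets equal $\frac12$ and $\frac23(\gamma+1)$. The right-hand side is therefore positive, a contradiction.

Hence $h-h(z_0)\ge\mu(\varphi-\ell)^{3/4}$ in $G$ near $z_0$. Since $D\varphi(z_0)\ne0$, this contradicts the Lipschitz continuity of $h$. ∎

### 3.2. Sonic Arcs of a Uniform State

Suppose that $u$ and $c$ are constant on a sonic arc. By a Galilean change and a scaling, we may take $u=0$ and $c=1$ there. The arc then lies on the unit circle and has level $-m/2$. The function
$$g=\varphi+\frac m2+\frac{|z|^2-1}2$$
satisfies $Dg=u$ and vanishes on the arc. With $x=|z|-1$, we have near the interior points of the arc
$$|g|\le Cx^2,\qquad |u|\le C|x|,\qquad h-\frac1{2\kappa}=z\cdot u-g-\frac12|u|^2 . \tag{3.2}$$

**Lemma 3.1.** *Every point of the circle in Proposition 3.1 is a limit of supersonic points.*

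*Proof.* Normalize as above, and let $y$ be the polar angle. Suppose that there is no supersonic point near some point of the circle. For $x>0$, (2.3) and (3.2) give $(\gamma+1)g_x\ge2x-O(x^2)$ there, so that
$$g\ge\frac{x^2}{\gamma+1}-O(x^3). \tag{3.3}$$

Let $\langle\cdot\rangle$ denote the average in $y$ against a smooth weight $\zeta\ge0$ supported near the point. Multiply $\operatorname{div}(\rho V)=-2\rho$ by $\zeta(y)$ and integrate between the radii $1$ and $1+x$. We have $\rho=1+g_x+O(x^2)$. The angular flux $g_y+O(x^2)$ contributes $O(x^3)$, after a second integration by parts in $y$. Hence
$$\langle-\rho V\cdot z/|z|\rangle=1+x+2\langle g\rangle+O(x^3).$$

At a given level, $\rho|V|$ is largest at the sonic speed. Therefore
$$\rho|V|\le\Big(-\frac{2\varphi}m\Big)^{m/2}=1+x-g+\frac{2x^2}{\gamma+1}+O(x^3).$$
It follows that $3\langle g\rangle\le2x^2/(\gamma+1)+O(x^3)$, which contradicts (3.3). ∎

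The next lemma prevents a characteristic from traveling far while its level hardly changes. It allows a vacuum.

**Lemma 3.2.** *For $t<0$ and $l>0$, there is $\varepsilon>0$ such that no characteristic arc of length $l$ lies in $\{t\le\varphi\le t+\varepsilon\}$.*

*Proof.* Suppose that $\Sigma_k$ are such arcs with $\varepsilon_k\to0$. We may assume that they belong to the family $+$ and, after a small perturbation, that Lemma 2.2 holds on them. A prime denotes the derivative in arc length. Thus $\varphi'=Y$, $u'=n_-r'$, and $|r'|\le C$.

Step 1. Since $Y^2$ is Lipschitz and $\int Y\le\varepsilon_k$, we have $Y\to0$ uniformly. A subsequence converges to a sonic arc of $\{\varphi=t\}$, on which $r$ is constant by (2.3). As $u'=\mathbf e\,r'+O(Y)$ and $\mathbf e$ is Lipschitz, an integration by parts shows that $u$ is also constant on the limit arc.

Normalize as in (3.2), put $s=\varphi-t$, and keep only the middle half of $\Sigma_k$. There $|x|\le Cs$, and (2.3) and (3.2) give
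$$|u|\le Cs,\qquad |g|\le Cs^2,\qquad Y^2\le Cs,\qquad -u\cdot\mathbf e\ge\frac{2s}{\gamma+1}-Cs^2. \tag{3.4}$$

Step 2. Fix $M>1$. The function $s$ increases along $\Sigma_k$. If every part $\{\delta\le s\le2\delta\}$ were shorter than $2M\sqrt\delta$, the total length would be $O(M\sqrt{\varepsilon_k})$. Hence, for large $k$, there is a subarc of length $2M\sqrt\delta$ on which $\delta\le s\le2\delta$, for some $\delta\le\varepsilon_k$.

Step 3. Put $\beta=\chi/2$, which is $O(\sqrt\delta)$ on this subarc. Differentiating $z-u=|V|\mathbf e$ gives
$$|V|\vartheta'=\cos\beta+r'\sin\beta=1+O(\sqrt\delta).$$
By (2.3), $(\gamma+1)h'=-2Y-(Y^2)'$. Therefore
$$(u\cdot\mathbf e^\perp)'=-r'\sin\beta-(u\cdot\mathbf e)\vartheta'
=\frac2{\gamma+1}\Big(Y^2+\frac13(Y^3)'\Big)-u\cdot\mathbf e+O(\delta^{3/2}).$$
By (3.4), the function $w=u\cdot\mathbf e^\perp-\frac2{3(\gamma+1)}Y^3$ satisfies $w'\ge\delta/(\gamma+1)$. Also,
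$$g'=u\cdot\tau_+=w+O(\delta^{3/2}).$$
Thus the second difference of $g$ at the endpoints and the midpoint of the subarc is at least
$$\Big(\frac{M^2}{\gamma+1}-CM\Big)\delta^2 ,$$
with $C$ independent of $M$. For large $M$, this contradicts $|g|\le C\delta^2$. ∎

## 4. Directions of the Expansive Waves

A *wavelet* is the maximal forward continuation in $\mathcal S$ of a ray of one of the four closed fans, starting from the point where the ray reaches $\partial\Omega$. Let $\mathcal W_\pm$ be the union of the wavelets of family $\pm$. This section allows a vacuum.

### 4.1. Origin of the Expansive Waves

**Lemma 4.1.** *Almost every point of $\mathcal S\cap\Omega$ with $\lambda_\pm>0$ belongs to $\mathcal W_\pm$.*

*Proof.* Follow a generic $C_+$ backward from a point with $\lambda_+>0$. By (2.7), $\lambda_+$ stays positive. If the curve leaves $\Omega$, Lemma 2.3 shows that it is the continuation of a ray, as asserted.

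Suppose that it stays in $\Omega$. Its level decreases, so $c$ is bounded below on it. Also $|X_+Y|\le C$, because $Y^2$ is Lipschitz. If its backward life span is finite, it approaches $\partial\mathcal S$, and $Y\to0$. If the life span is infinite, then $\int Y^2<\infty$ by (2.5), and again $Y\to0$. In both cases $\chi\to0$.

Define
$$\Lambda(\chi)=\frac{K(1+2\cos\chi)}{K+1+\kappa},\qquad w(\chi)=\exp\int_1^\chi\frac{\Lambda(s)}{\sin s}\,ds .$$
Then $\Lambda=\frac32+O(\chi^2)$ and $w\le C\chi^{3/2}$ near $0$. By (2.6) and (2.7),
$$X_+\log(\lambda_+w)=1-\Lambda-(1+\kappa)\lambda_+<0\qquad\text{for small }\chi .$$
Hence $\lambda_+w$ eventually increases backward. But (2.4) gives $\lambda_+w\le C\chi^{1/2}\to0$, a contradiction. The family $-$ is symmetric. ∎

### 4.2. An Invariant Region

Set $(p,q,\Pi)=(0,\frac\pi2,2\pi)$ in Configuration A and $(p,q,\Pi)=(\frac\pi2,0,\pi)$ in Configuration B. Modulo $\Pi$, the rays have $\theta_+\in\{p,\frac\pi2\}$ or $\theta_-\in\{0,q\}$. On each wavelet, let $\theta_\pm$ denote the continuous determination modulo $\Pi$ that starts from this value. Define
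$$\Psi(\chi)=\int_{\chi_S}^\chi\frac K{K+1+\kappa}\,d\chi\le0,\qquad \Psi_1=\Psi\,\mathbf 1_{\{\chi<\chi_S\}},\qquad \Psi_2=\Psi\,\mathbf 1_{\{\chi>\chi_S\}} .$$
Since $\Psi'\le\frac12$, we have $\Psi_1\ge-\frac12(\chi_S-\chi)_+$. Consider the functions
$$I_1=\theta_+-\Psi_2-q-\chi_S,\qquad I_2=p-\theta_++\Psi_1\qquad\text{on }\mathcal W_+,$$
$$I_3=\theta_-+\Psi_1-q,\qquad I_4=p-\chi_S-\theta_--\Psi_2\qquad\text{on }\mathcal W_- .$$
By property (c) of Section 2.3, each $I_j\le-\delta$ at the starting points, where
$$\delta=\min\{\chi_S-\tfrac\pi2,\,-\Psi(\chi_1)\}\in(0,\tfrac\pi4].$$

**Proposition 4.1.** *On all wavelets, $I_j\le-\delta$. Moreover, $\theta_+-\theta_-=\chi$ on $\mathcal W_+\cap\mathcal W_-$, with no added multiple of $\Pi$.*

*Proof.* We divide the proof into four steps.

Step 1. At a point of $\mathcal W_+\cap\mathcal W_-$, we have $\theta_+-\theta_-=\chi+k\Pi$ for an integer $k$. If all $I_j\le0$ there, then
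$$\chi-\Pi<p-q-(\chi_S-\chi)_+\le\theta_+-\theta_-\le q-p+2\chi_S\le\Pi .$$
Here we used $p-q+\Pi=3\pi/2$ and $\chi_S\le3\pi/4$. Hence $k=0$, and
$$I_1-I_3=I_4-I_2=\chi-\Psi(\chi)-\chi_S. \tag{4.1}$$
The right-hand side vanishes at $\chi_S$ and has derivative at least $\frac12$.

Step 2. By (2.6),
$$X_\pm(\pm\theta_\pm)=K\lambda_\mp\sin\chi,\qquad X_\pm(\pm\theta_\pm-\Psi)=\Psi'\sin\chi .$$
It follows that $I_1$ and $I_4$ can increase along their wavelets only where $\chi<\chi_S$, and $I_2$ and $I_3$ only where $\chi>\chi_S$. In each case the wave of the other family must be expansive. By Lemma 4.1, an increase therefore occurs only on $\mathcal W_+\cap\mathcal W_-$, up to a null set. By (2.4), its rate is at most $C|\chi-\chi_S|$.

Step 3. Fix $t<0$, and suppose that all $I_j\le0$ at levels up to $t$. We claim that all $I_j\le-\delta$ at these levels.

Let $M$ be their common supremum there, and suppose that $M>-\delta$. Where $I_j$ increases, (4.1) shows that another of the four functions exceeds it by at least $\frac12|\chi-\chi_S|$. Thus
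$$|\chi-\chi_S|\le2(M-I_j).$$
If in addition $M-I_j\le\pi/8$, then $\chi\ge\pi/4$, and $Y$ is bounded below. Using the level as the parameter, we obtain
$$\frac d{d\varphi}(M-I_j)\ge-C(M-I_j)\qquad\text{whenever }M-I_j\le\frac\pi8 .$$
The levels of the wavelets are bounded below, and $M-I_j\ge M+\delta$ at the start. Hence $M-I_j$ has a uniform positive lower bound, contrary to the definition of $M$.

Step 4. Let $t_*$ be the supremum of the $t<0$ for which all $I_j\le0$ at levels up to $t$. Suppose that $t_*<0$. By Step 3 and continuity, all $I_j\le-\delta$ at levels up to $t_*$. Hence, for every $\varepsilon>0$, some $I_j$ rises from $-\delta$ to $0$ along an arc contained in $\{t_*\le\varphi\le t_*+\varepsilon\}$.

The functions $n_\pm$ and $\chi$ are uniformly continuous on $\mathcal S\cap\{t_*\le\varphi\le t_*/2\}$. Thus the lengths of these arcs are bounded below, which contradicts Lemma 3.2. Therefore $t_*=0$, and Steps 1 and 3 complete the proof. ∎

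### 4.3. A Gap in the Flow Directions

**Lemma 4.2.** *Let $J$ be an open set of directions, let $0<h_1\le\infty$, and put $O=\mathcal S\cap\{\mathbf e\in J,\ h<h_1\}$. Suppose that $\lambda_\pm\le0$ a.e. in $O$. Then each $z_0\in O$ is the start of a curve in $O$ that tends to infinity in the direction $\mathbf e(z_0)$, and along which $h$ does not increase.*

*Proof.* In $O$ we have $DV=H-\mathrm{Id}\le-\mathrm{Id}$. Hence $V$ is locally invertible there, with a $1$-Lipschitz inverse. Solve $V(z(\sigma))=-\sigma\mathbf e(z_0)$ for $\sigma\ge|V(z_0)|$. Then $|z'|\le1$, and
$$\frac{dh}{d\sigma}=\sigma\big(\mathbf e(z_0)\cdot z'-1\big)\le0 .$$
Thus $|V|$ increases while $c$ does not. The curve cannot reach $E$, where $V=0$. It therefore stays in $O$ and exists for all $\sigma$. Finally, $z=u+\sigma\mathbf e(z_0)$ with $u$ bounded. ∎

**Proposition 4.2.** *If $z\in\mathcal S$ and the angle between $\mathbf e(z)$ and $\omega$ is less than $\delta$, then $\varphi(z)<\ell_0$.*

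*Proof.* On $\mathcal W_+$, the bounds on $I_1$ and $I_2$ give, for $\vartheta=\theta_+-\chi/2$,
$$p-\frac\pi2+\delta\le\vartheta\le q+\chi_S-\delta .$$
On $\mathcal W_-$, the bounds on $I_3$ and $I_4$ give $p-\chi_S+\delta\le\vartheta\le q+\frac\pi2-\delta$. In the exterior fans, $p-\frac\pi2<\vartheta<q+\frac\pi2$. In all cases,
$$p-\tfrac{3\pi}4+\delta\le\vartheta\le q+\tfrac{3\pi}4-\delta\pmod\Pi .$$
Both $q+\frac{3\pi}4$ and $p-\frac{3\pi}4$ equal the angle of $\omega$ modulo $\Pi$.

Let $J$ be the arc of directions in the statement. By Lemma 4.1, $\lambda_\pm\le0$ a.e. in $\mathcal S\cap\{\mathbf e\in J\}$. The curve of Lemma 4.2, with $h_1=\infty$, ends in the far-field state $(r_0,U_0)$. Hence $h(z)\ge h_0$, and (2.3) gives $\varphi(z)<\ell_0$. ∎

## 5. Nonexistence of Shock-Free Solutions

**Theorem 5.1.** *Let $1<\gamma\le1+\sqrt2$.*

*(i) In Configuration B, Problem 1 has no shock-free solution.*

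*(ii) In Configuration A, Problem 1 has no shock-free solution with $\rho>0$ everywhere. If $c_3>(\sqrt2-1)c_1$, it has no shock-free solution at all.*

We first show that supersonic flow persists beyond the level $\ell_0$.

**Lemma 5.1.** *Every shock-free solution has a supersonic point with $\varphi>\ell_0$.*

*Proof.* Let $\Gamma_s$, $0\le s\le s_0$, be the wavelet that continues the ray $\eta=b+c_1-s$ of $R_{41}$. By Lemma 2.3, $\Gamma_0=\Gamma$. The parameter $s$ increases in the direction $-n_+$, so it increases along every $C_-$ that crosses these curves. By (2.7), $\lambda_+>0$ a.e. in the band that they fill.

Fix a level $t_1<\ell_0$ taken in the interior of the final straight segment of $\Gamma$. For small $s_0$, all $\Gamma_s$ extend beyond this level, and the backward $C_-$ from their points of level $t_1$ cross that segment.

Suppose that all $\Gamma_s$ exist up to a level $t\in(t_1,\ell_0)$. The backward $C_-$ from any point of the band between the levels $t_1$ and $t$ then crosses the straight segment and enters the uniform state. By (2.7), $\lambda_-=0$ a.e. in this part of the band. By (2.5) and (2.6), each $\Gamma_s$ is straight there and carries a constant state, with $h=h_s$. Since $Dh=c\lambda_+n_+$, we have $h_s<h_0$ for $s>0$. By (2.3),
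$$Y^2=2(\ell_0-\varphi)+(\gamma+1)(h_0-h_s)\qquad\text{on }\Gamma_s .$$
Thus the band stays in a compact subset of $\mathcal S$ up to each level below $\ell_0$, and so it extends to all such levels. The wavelet $\Gamma_{s_0}$ reaches the level $\ell_0$ with $Y>0$, and hence continues beyond it. ∎

*Proof of Theorem 5.1.* Suppose that a shock-free solution exists. The proof consists of six steps.

Step 1. **There is a vacuum.** Otherwise, Proposition 3.1 gives a sonic circle of level $\ell$, and $\ell>\ell_0$ by Lemma 5.1. At one point of this circle, $-V/|V|=\omega$. By Lemma 3.1, there are supersonic points with $\mathbf e\to\omega$ and $\varphi\to\ell$. This contradicts Proposition 4.2. Hence $E\ne\emptyset$, and the first assertion of (ii) is proved.

Step 2. **Location of the vacuum.** We claim that
$$(z_*-U_0)\cdot\omega\le-r_0\qquad\text{for all }z_*\in E. \tag{5.1}$$

Let $f_*(s)$ be the minimum of $f=\sqrt{-2\varphi}$ on the line $z\cdot\omega=s$. This function is Lipschitz. For a.e. $s$ with $f_*(s)>0$, a minimum point satisfies $Df=f_*'(s)\omega$. If $f_*'(s)>m^{-1/2}$, that point is supersonic with $\mathbf e=\omega$. Proposition 4.2 then gives $f_*(s)>\sqrt{-2\ell_0}=\sqrt m\,c_0$. Hence
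$$f_*'\le m^{-1/2}\qquad\text{a.e. on }\{f_*<\sqrt m\,c_0\}.$$

The line $z\cdot\omega=s_0:=U_0\cdot\omega+c_0$ supports $\Omega$. Thus $f_*(s_0)\ge\sqrt m\,c_0$ by property (b) of Section 2.3. On the other hand, $f_*(z_*\cdot\omega)=0$ and $z_*\cdot\omega<s_0$. Therefore $s_0-z_*\cdot\omega\ge mc_0$, which is (5.1).

Step 3. **Configuration A.** Let $z_*\in E$. Since $f$ is $1$-Lipschitz, every far-field point of state (1) satisfies
$$|z-U_1|\le f(z)\le|z-z_*| .$$
Letting $z\to\infty$ in the direction $-\omega$, we get $-z_*\cdot\omega\le(a+b)/\sqrt2$. With (5.1), this gives $\sqrt2\,r_3\le r_1-r_3$, that is, $c_3\le(\sqrt2-1)c_1$. This proves (ii).

Step 4. **Configuration B: the primary interactions are complete.** We show that every wavelet of $R_{41}$ crosses all the wavelets of $R_{12}$ within $\mathcal S$.

This holds for the head $\Gamma$. Move from the head of $R_{41}$ toward its tail. As long as the property holds, the crossings fill a characteristic quadrilateral $\mathcal Z$, in which $\lambda_\pm>0$ a.e. The property is open, by transversality and continuous dependence.

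In $\mathcal Z$, the angle $\theta_+$ starts from $\pi/2$. By (2.6), it decreases only where $\chi>\chi_S$, and there $I_2\le0$ gives $\theta_+\ge\pi/2$. Thus $\theta_+\ge\pi/2$ throughout $\mathcal Z$. Similarly $\theta_-\le0$, so that $\chi\ge\pi/2$ and $Y\ge c$.

By (2.5), $r$ decreases along both families in $\mathcal Z$. Its minimum is therefore taken at the far corner, which lies on the tail wavelet of $R_{12}$. If this minimum stays positive, then $\mathcal Z$ stays in a compact subset of $\mathcal S$, and the property is also closed.

Otherwise, $r$ decreases monotonically from $r_2$ to $0$ along that tail, which starts in state (2). On it $du=n_+\,dr$, and $n_+\ne\omega$ because $\pi/2\le\theta_+<3\pi/4$. At a limit point $z_*\in E$ we have $u=z_*$. Hence
$$(z_*-U_2)\cdot\omega=-\int n_+\cdot\omega\,|dr|>-r_2 ,$$
contrary to (5.1).

Thus the interaction is complete, and $h$ has a positive minimum on it. Rotating the solution by $\pi$ about $(a/2,a/2)$ gives the same conclusion for $R_{23}$ and $R_{34}$.

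Step 5. **There are no further crossings.** A crossing of wavelets from $R_{41}$ and $R_{34}$, or from $R_{23}$ and $R_{12}$, would make $\theta_+-\theta_--\chi$ an odd multiple of $\pi$. Proposition 4.1 excludes this.

Suppose next that two wavelets of opposite families cross at consecutive points $P$ and $P'$. Traverse the $C_+$ arc from $P$ to $P'$, and the $C_-$ arc back to $P$. This is a simple closed curve with tangents $\tau_+$ and $\tau_-$. Its total turning is
$$\theta_+(P')-\theta_+(P)-\chi(P')+\theta_-(P)-\theta_-(P')+\chi(P),$$
which vanishes by Proposition 4.1. This contradicts the theorem of turning tangents.

Hence, after its primary interaction, a wavelet meets no wavelet of the other family. By Lemma 4.1 and (2.5), $h$ does not decrease along it afterward. Consequently, there is $h_1>0$ such that $h\ge h_1$ on $\mathcal W_+\cup\mathcal W_-$ and outside $\Omega$.

Step 6. **Conclusion.** By Step 5 and Lemma 4.1, $\lambda_\pm\le0$ a.e. in $\mathcal S\cap\{h<h_1\}$. This set is bounded, so it is empty by Lemma 4.2. Fix $t_1\in(-h_1,0)$. Since $h\le-\varphi$, no point of $\{\varphi>t_1\}$ is supersonic. By (2.3),
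$$|V|^2\le\frac2m|\varphi|,\qquad h\ge\frac2{\gamma+1}|\varphi|\qquad\text{in }\{\varphi>t_1\}. \tag{5.2}$$

Let $\mathcal M(t)$ be the mass of $\{\varphi>t\}$. By the first inequality in (5.2), $\Theta_{-\sigma}$ maps $\{\varphi>t_1\exp(-2\sigma/m)\}$ into $\{\varphi>t_1\}$ for $\sigma\ge0$. Lemma 2.1 then gives
$$\mathcal M(t)\le C|t|^m=C|t|^{1+1/\kappa}\qquad\text{for }t_1<t<0 .$$

On the other hand, $E\ne\emptyset$ and $f$ is $1$-Lipschitz. Thus $\{\varphi>t\}$ contains a disc of radius $\frac14\sqrt{2|t|}$ on which $|\varphi|\ge|t|/16$. By the second inequality in (5.2),
$$\mathcal M(t)\ge C^{-1}|t|^{1+1/(2\kappa)} .$$
These two bounds are incompatible as $t\to0$. This proves (i) and completes the proof. ∎

**Remark 5.1.** For Configuration A with $c_3\le(\sqrt2-1)c_1$, the theorem leaves open only the existence of shock-free solutions that contain a vacuum.

**Remark 5.2.** The condition $\gamma>1$ is necessary in (ii). For $\gamma=1$, adding the velocities and the logarithms of the densities of two orthogonal planar waves gives a shock-free solution in Configuration A.

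**Remark 5.3.** The conclusions for positive density extend to the full Euler equations of a polytropic gas. The four states have the same entropy, and almost every orbit of $V$ comes from the far field, as in Lemma 2.1. A Lipschitz solution is therefore isentropic.
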